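\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Semi-ample anti-canonical divisors]{On images of manifolds with
semi-ample anti-canonical divisors over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Bs}{\mathbf B}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
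\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $f:X\to Y$ be a smooth projective morphism onto a Noetherian scheme
and let $L$ be a line bundle on $Y$. We prove that $L$ is semi-ample
whenever $f^*L-K_{X/Y}$ is. In particular, semi-ampleness of the
anti-canonical divisor descends along $f$ in every characteristic,
including mixed characteristic. This answers a question of Fujino and
Gongyo. The proof uses jets, Riemann--Roch, and invariant theory, but
neither Hodge theory nor the Frobenius morphism. In an appendix we allow
singular fibers in positive characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Fujino and Gongyo showed that the image of a complex weak Fano manifold
under a smooth morphism is again weak Fano \cite[Theorem 1.1]{fg}. They
asked whether semi-ampleness of the anti-canonical divisor descends in the
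same way, over an algebraically closed field of any characteristic
\cite[Conjecture 1.3 and Section 5, (SA)]{fg}. Our main result gives an
affirmative answer over every Noetherian base. We write $\Bs$ for the
stable base locus.

\begin{thm}[{cf.~Theorem \ref{main}}]\label{thm1}
Let $f:X\to Y$ be a smooth projective surjective morphism of Noetherian
schemes and let $L$ be a $\Q$-line bundle on $Y$. Then
$$\Bs(L)\subseteq f\bigl(\Bs(f^*L-K_{X/Y})\bigr).$$
In particular, if $f^*L-K_{X/Y}$ is semi-ample, then $L$ is semi-ample.
\end{thm}

The scheme $Y$ need not be reduced, proper, or defined over a field. If
$Y$ is smooth over a Noetherian ring $R$, we may take $L=-K_{Y/R}$, and we
find that $-K_{Y/R}$ is semi-ample whenever $-K_{X/R}$ is. Over a field,
the proof also bounds the Iitaka dimension from below.

\begin{thm}[{cf.~Theorem \ref{iitaka}}]\label{thm2}
Let $f:X\to Y$ be a smooth surjective morphism of smooth projective
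varieties over an algebraically closed field of any characteristic. Assume
that $-K_X$ is semi-ample. Then $-K_Y$ is semi-ample, and
$$\kappa(X,-K_X)\le\kappa(X_0,-K_{X_0})+\kappa(Y,-K_Y)$$
for every connected component $X_0$ of a closed fiber. In particular,
$-K_Y$ is big if $-K_X$ is big.
\end{thm}

The anti-canonical divisor of a complex weak Fano manifold is semi-ample,
so Theorem \ref{thm2} contains \cite[Theorem 1.1]{fg}. Over $\mathbb C$,
the semi-ampleness in Theorem \ref{thm2} is due to Birkar and Chen
\cite{bc}, who used the canonical bundle formula and the minimal model
program, and the inequality is due to Chang \cite{chang}. In positive
characteristic, Ejiri \cite{ejiri} proved that the weak Fano property
descends, but left semi-ampleness open.

The case $f^*L=K_{X/Y}$ of Theorem \ref{thm1} concerns Hodge bundles.

\begin{cor}\label{cor1}
Let $f:X\to Y$ be a smooth projective surjective morphism of Noetherian
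schemes such that $K_{X/Y}\sim_{\Q}f^*\lambda$ for a $\Q$-line bundle
$\lambda$ on $Y$. Then $\lambda$ is semi-ample.
\end{cor}

For abelian schemes this goes back to Moret-Bailly \cite{mb}. In
characteristic zero it belongs to Viehweg's theory of moduli
\cite{viehweg}, and degenerate fibers are handled by the b-semi-ampleness
theorem of Bakker, Filipazzi, Mauri, and Tsimerman \cite{bfmt}. Thus the
main interest of Theorem \ref{thm1} lies in positive and mixed
characteristic. For schemes proper over an excellent base, Witaszek
\cite{witaszek} reduces relative semi-ampleness to equal characteristic.
That reduction does not apply to the non-proper $Y$ allowed here.

In positive characteristic we can also allow arbitrary singular fibers
away from the point under consideration.

\begin{thm}[{cf.~Section \ref{sec-app}}]\label{thm3}
Let $f:X\to Y$ be a surjective morphism with connected fibers between
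smooth projective varieties over an algebraically closed field of
characteristic $p>0$. Let $U\subseteq Y$ be the open set of points $y$ such
that $f$ is smooth along $X_y$ and $X_y\cap\Bs(-K_X)=\emptyset$. Then
$\Bs(-K_Y)\cap U=\emptyset$, and
$$\kappa(X,-K_X)\le\kappa(X_y,-K_{X_y})+\kappa(Y,-K_Y)$$
for every closed point $y\in U$.
\end{thm}

Benozzo, Brivio, and Chang \cite{bbc} obtained this inequality under two
further assumptions: a global Frobenius splitting condition on the general
fiber, and freeness of $|-mK_X|$ on that fiber for some $m$ prime to $p$.
Benozzo \cite{benozzo} treated threefolds and fibrations over curves.

The starting point for Theorem \ref{thm1} is the determinant of a relative
jet bundle, as in Arakelov's use of Wronskians for families of curves
\cite{arakelov}. It produces sections of multiples of $L$ up to arbitrarily
small error terms. We arrange that all the errors are tautological classes
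of the family, bound these classes by $L$, and remove the errors by
invariant theory. The plan of feeding a positivity theorem for divisors of
small multiplicity into a stability argument is Viehweg's \cite{viehweg}.

The paper is organized as follows. Section \ref{sec2} collects what we need
from invariant theory and from Riemann--Roch. In Section \ref{sec3} we
prove a positivity theorem, which takes the place of Kawamata's theorem in
\cite{fg}. Theorems \ref{thm1} and \ref{thm2} are proved in Section
\ref{sec4}. Section \ref{sec5} contains remarks and an open question.
Section \ref{sec-app} is an appendix devoted to Theorem \ref{thm3}, and it
is the only place where the Frobenius morphism appears.

\section{Preliminaries}\label{sec2}

\begin{notation}
All schemes are Noetherian. A morphism is {\em projective} if it is proper
and admits a relatively ample line bundle. A {\em $\Q$-line bundle} on $S$
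is an element of $\Pic(S)_\Q$. We write line bundles additively and usually
omit pull-backs. The {\em stable base locus} $\Bs(M)$ is the common zero
set of all global sections of all positive multiples of $M$, and $M$ is
{\em semi-ample} if $\Bs(M)=\emptyset$. The bundle $\PP(\mathcal E)$
parametrizes rank one quotients of $\mathcal E$. For a smooth morphism
$S'\to S$ we put $K_{S'/S}=\det\Omega_{S'/S}$. Limits over $n$ are taken as
$n$ becomes large and sufficiently divisible.
\end{notation}

\begin{say}[Slopes and jets]\label{slopes}
For a vector bundle $\mathcal E$ of constant positive rank we put
$\mu(\mathcal E)=\det\mathcal E/\rank\mathcal E$. This $\Q$-line bundle is
additive in tensor products, and $\mu(\Sym^i\mathcal E)=i\mu(\mathcal E)$.
Let $h:S'\to S$ be flat, projective, and surjective, with $S$ connected.
For an $h$-ample $\Q$-line bundle $M$ and sufficiently divisible $n$ we put
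$$\mu_n(M/S)=\tfrac1n\,\mu\bigl(h_*(nM)\bigr)\in\Pic(S)_\Q.$$
If $B$ comes from $S$, then $\mu_n((M+B)/S)=\mu_n(M/S)+B$.

The monomials of degree at most $l$ in $e$ variables have average degree
$le/(e+1)$. Hence, if $\mathcal N$ has rank $e$, then
\begin{equation}\label{eq-sym}
\mu\Bigl(\bigoplus_{i=0}^l\Sym^i\mathcal N\Bigr)
=\frac{l}{e+1}\det\mathcal N.
\end{equation}
Assume that $h$ is smooth of relative dimension $e\ge1$ and that $M$ is a
line bundle. The bundle $J^l(M)$ of relative $l$-jets has a filtration with
quotients $\Sym^i\Omega_{S'/S}\otimes M$ for $0\le i\le l$. Therefore
\begin{equation}\label{eq-jet}
\mu\bigl(J^l(M)\bigr)=M+\frac{l}{e+1}K_{S'/S}.
\end{equation}
Taking relative jets is $\OO_S$-linear. So a homomorphism $\mathcal E\to M$,
where $\mathcal E$ is pulled back from $S$, induces a homomorphism
$\mathcal E\to J^l(M)$. We also recall that, on a smooth projective variety,
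the sum of $l$ very ample line bundles and a globally generated one
generates $l$-jets at every point.
\end{say}

The next statement combines the Hilbert--Mumford criterion
\cite[Theorem 2.1]{git} with Seshadri's geometric reductivity over $\Z$
\cite{seshadri}.

\begin{thm}\label{ses}
Let $W$ be a representation of $\mathrm{SL}_{r,\Z}$ on a free $\Z$-module
of finite rank, let $k$ be an algebraically closed field, and let
$u\in W\otimes k$. Assume that $u$ is {\em semistable}, that is, no
homomorphism $\rho:\mathbb G_m\to\mathrm{SL}_{r,k}$ satisfies
$\lim_{t\to0}\rho(t)u=0$. Then some homogeneous invariant polynomial on $W$
of positive degree, defined over $\Z$, does not vanish at $u$. The same
holds with $\mathbb F_p$ in place of $\Z$.
\end{thm}

\begin{lem}\label{inv}
Let $V$ be a vector bundle of rank $r$ on $Y$. Let $W_1,\dots,W_J$ be
representations of $\mathrm{GL}_{r,\Z}$ on which the center acts trivially,
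with associated bundles $W_j(V)$. Let $u_j$ be a global section of
$W_j(V)\otimes L_j$, where $L_j$ is a line bundle. Assume that
$(u_1,\dots,u_J)$ is semistable at a geometric point over $y\in Y$. Then
there are integers $n_j\ge0$, not all zero, and a section of $\sum n_jL_j$
which is nonzero at $y$ and vanishes wherever all the $u_j$ vanish. If $Y$
is an $\mathbb F_p$-scheme, we may use representations over $\mathbb F_p$.
\end{lem}

\begin{proof}
Apply Theorem \ref{ses} to $\bigoplus W_j$. Taking a multihomogeneous
component, we get an invariant $\Psi$ of multidegree $(n_j)\ne0$ which is
nonzero at the given point. It is $\mathrm{GL}_r$-invariant because the
center acts trivially. So the functions $\Psi(u_1,\dots,u_J)$, computed in
local frames, glue to a section of $\sum n_jL_j$.
\end{proof}

\begin{say}[Tautological classes]\label{setup}
Let $Y$ be connected and let $f:X\to Y$ be smooth and projective with
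geometrically connected fibers of dimension $d\ge1$. Put
$\Omega=\Omega_{X/Y}$ and $K=K_{X/Y}$. Fix an $f$-very ample line bundle
$A$ which has no higher cohomology on the fibers. Put $V=f_*A$ and
$r=\rank V$. Consider the product with $d+1$ factors
$$\pi:Z=\PP(\Omega)\times_X\dots\times_X\PP(\Omega)\longrightarrow X,$$
and let $\xi_1,\dots,\xi_{d+1}$ be the tautological quotients. The map
$V\otimes V\to\Omega\otimes A^{\otimes2}$ given by
$s\otimes t\mapsto s\,dt-t\,ds$ is surjective. Hence the surjections
$V\to A$ and $V\otimes V\to\xi_i+2A$ give a closed embedding
\begin{equation}\label{eq-emb}
Z\hookrightarrow\PP(V)\times_Y\PP(V\otimes V)\times_Y\dots
\times_Y\PP(V\otimes V).
\end{equation}
\end{say}

We use the Grothendieck--Riemann--Roch theorem in the following form
(see \cite[Expos\'e VIII]{sga6} or \cite[Chapter V]{fl}). Let $g:S\to Y$ be
smooth and projective of relative dimension $e$, where $Y$ has an ample
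line bundle. Then $g$ induces a push-forward of degree $-e$ on the rational
graded rings associated to the $\gamma$-filtration of $K^0$. It is
functorial and satisfies the projection formula. The part of degree one on
$Y$ is $\Pic(Y)_\Q$, and every line bundle $M$ on $S$ satisfies
\begin{equation}\label{eq-grr}
\det Rg_*M=g_*\bigl[\exp(M)\td(T_{S/Y})\bigr]_{e+1}.
\end{equation}

\begin{lem}\label{rr}
In the situation of {\em\ref{setup}}, there are $w\in\Pic(Y)_\Q$ and a
finite-dimensional subspace $T_0\subseteq\Pic(Y)_\Q$ with the following
properties. Put $H=A-w$, and let $\mathcal M$ be the set of $\Q$-line
bundles $\lambda_0H+\sum_{i=1}^{d+1}\lambda_i\xi_i$ on $Z$ with all
$\lambda_i>0$ and $\lambda_0>4(d+1)\sum_{i\ge1}\lambda_i$.
\begin{itemize}
\item[(1)] The classes $\mu(V)-w$ and $\mu_n(H/Y)$ lie in $T_0$, and
$\mu_\infty(H):=\lim\mu_n(H/Y)$ is zero.
\item[(2)] For $M\in\mathcal M$, the classes $\mu_n(M/Y)$ lie in $T_0$ and
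have a limit $\mu_\infty(M)\in T_0$.
\item[(3)] The classes $\mu_\infty(M)$ with $M\in\mathcal M$ span $T_0$.
\end{itemize}
The formation of $w$ and $T_0$ commutes with base change to connected
schemes. If $Y$ has an ample line bundle, then $T_0$ consists of the classes
$f_*P(H,c_1(\Omega),\dots,c_d(\Omega))$, where $P$ is a rational polynomial
which is weighted homogeneous of degree $d+1$.
\end{lem}

\begin{proof}
The members of $\mathcal M$ are ample over $Y$ by \eqref{eq-emb}.
Properties (1)--(3) determine $w=\lim\mu_n(A/Y)$ and $T_0$, and they are
preserved by base change. So it is enough to prove existence.

Assume first that $Y$ has an ample line bundle. Let $v$ be the degree of
$A^d$ on the fibers and put $w=f_*(A^{d+1})/((d+1)v)$. Then
$f_*(H^{d+1})=0$. Define $T_0$ as in the last sentence of the lemma.
Applying \eqref{eq-grr} to $A=H+w$ and to $nH$ gives (1).

Put $g=f\circ\pi$ and let $e$ be its relative dimension. By the Euler
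sequences, $\td(T_{Z/Y})$ is a power series in the $\xi_i$ and the Chern
classes of $\Omega$. Moreover
$$\pi_*\prod_i\xi_i^{\,d-1+j_i}=\prod_is_{j_i},$$
where $s_j$ is the $j$-th complete symmetric function of the Chern roots of
$\Omega$, and $s_j=0$ for $j<0$. By \eqref{eq-grr}, $\det Rg_*(nM)$ is
therefore a polynomial in $n$ of degree at most $e+1$ with coefficients in
$T_0$. The coefficient of $n^{e+1}$ is $g_*(M^{e+1})/(e+1)!$. This proves
(2), and shows that $\mu_\infty(M)$ is a positive multiple of
$g_*(M^{e+1})$. The tuples $(\lambda_i)$ range over an open set, so these
classes span the same space as the classes
$$f_*(H^{j_0}s_{j_1}\cdots s_{j_{d+1}}),\qquad j_0+\dots+j_{d+1}=d+1.$$
The $s_j$ generate the ring of symmetric polynomials. This proves (3).

In general, let $Y'$ be the open subscheme of the total space of
$V^{\oplus(r+1)}$ formed by the tuples which span $V$. Its complement has
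codimension two in each fiber, so the total space has depth at least two
along the complement. Hence a trivialization on $Y'$ of a line bundle from
$Y$ extends, together with its inverse, to the total space. Restricting to
the zero section, we see that $\Pic(Y)\to\Pic(Y')$ is injective.

Over $Y'$ we have an embedding $X_{Y'}\subseteq\PP^r_{Y'}$ with
$\OO(1)=A$. So $X_{Y'}$ is pulled back from a connected open subscheme of
the Hilbert scheme of $\PP^r_\Z$ over which the assumptions of \ref{setup}
hold. That scheme is quasi-projective over $\Z$. By the first case, we
obtain $w$ and $T_0$ on $Y'$. By (1) and (3), $w$ and a spanning set of
$T_0$ are limits, inside $T_0+\Q w$, of classes which come from $Y$. Hence
they come from $Y$, and (1)--(3) hold on $Y$ by injectivity.
\end{proof}

\section{A positivity theorem}\label{sec3}

In this section we fix a connected scheme $Y$, a geometric point
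$\Spec k\to Y$, and a vector bundle $E$ on $Y$. The letters $S$ and $S'$
denote smooth projective $Y$-schemes with geometrically connected fibers,
and $S_k$ is the fiber over $\Spec k$. We measure how far a line bundle is
from being semi-ample along $S_k$ by the number of factors $E$ needed to
generate it.

\begin{defn}[Defect]\label{defect}
Let $M$ be a line bundle on $S$ and let $b\ge0$. A homomorphism
$E^{\otimes i}\to M$, defined on the whole of $S$, induces a map
$E_k^{\otimes i}\to H^0(S_k,M)$. Let $\Gamma_b(M)\subseteq H^0(S_k,M)$ be
the $k$-span of the images of all such maps with $0\le i\le b$. The
{\em defect} of a $\Q$-line bundle $M$ is
$$\delta(M)=\inf\{\,b/n\mid\Gamma_b(nM)\text{ has no base point on }S_k\,\}
\in[0,\infty].$$
We call $M$ {\em framed} if some $\Gamma_b(nM)$ is a very ample linear
system on $S_k$.
\end{defn}

We have $\Gamma_b(M)\Gamma_{b'}(M')\subseteq\Gamma_{b+b'}(M+M')$. Hence
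$$\delta(M+M')\le\delta(M)+\delta(M'),\qquad
\delta(tM)=t\delta(M)\quad(t\in\Q_{>0}).$$
In particular, $\delta(\sum t_iM_i)$ is a convex function of $(t_i)$, and
it is continuous on any open set on which it is finite. The defect does not
increase under pull-back. If $M$ is framed and $\delta(M')<\infty$, then
$M+M'$ is framed. The sum of framed bundles on $S$ and $S'$ is framed on
$S\times_YS'$.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] If $M$ is framed and $t>\delta(M)$, then
$\Gamma_{tn}(nM)=H^0(S_k,nM)$ for all sufficiently divisible $n$.
\item[(2)] Let $\mathcal G$ be a vector bundle of rank $R$ on $S$. Assume
that at every closed point of $S_k$ the homomorphisms
$E^{\otimes i}\to\mathcal G$ with $i\le b$ span the fiber of $\mathcal G$,
and those with $i\le b'$ span a subspace of dimension at least $R'\ge0$.
Then
$$\delta(\mu(\mathcal G))\le\frac{R'}Rb'+\Bigl(1-\frac{R'}R\Bigr)b.$$
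\item[(3)] Let $h:S'\to S$ be a flat $Y$-morphism and let $M$ be framed and
$h$-ample. Then $\limsup\delta(\mu_n(M/S))\le\delta(M)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Choose $a$, $b<ta$, and $b'$ such that $\Gamma=\Gamma_b(aM)$ is free
and $\Gamma'=\Gamma_{b'}(aM)$ is very ample. By Serre vanishing, there is
$j_0$ such that $H^0(S_k,j_0aM)=(\Gamma')^{j_0}$ and
$H^0(S_k,(j+1)aM)=\Gamma\cdot H^0(S_k,jaM)$ for $j\ge j_0$. Thus
$H^0(S_k,jaM)=\Gamma_{j_0b'+jb}(jaM)$ for $j\ge j_0$. For large $j$ we have
$j_0b'+jb\le tja$.

(2) At a given point, choose $R'$ independent vectors which come from
homomorphisms with $i\le b'$. Complete them to a basis by vectors which
come from homomorphisms with $i\le b$. The exterior product of these $R$
homomorphisms is a map $E^{\otimes i}\to\det\mathcal G$ with
$i\le R'b'+(R-R')b$, and it is nonzero at the point.

(3) For sufficiently divisible $n$, the sheaf $h_*(nM)$ is locally free and
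commutes with base change. Its restriction to $S_k$ is generated by
$H^0(S'_k,nM)$, since $M$ is ample on $S'_k$. A homomorphism
$E^{\otimes i}\to nM$ on $S'$ is the same as a homomorphism
$E^{\otimes i}\to h_*(nM)$ on $S$. Now apply (1), and then (2) with $R'=0$.
\end{proof}

The following theorem is the main tool of Section \ref{sec4}.

\begin{thm}\label{pos}
Let $h:S'\to S$ be a smooth $Y$-morphism of relative dimension $e\ge1$ and
let $m$ be a positive integer. Let $D$ be an effective Cartier divisor on
$S'$ whose class is framed. Assume that the restriction of $D$ to every
closed fiber of $h_k$ is a divisor of multiplicity at most $m$ at every
point. Let $F$ be a $\Q$-line bundle on $S'$ with $\delta(F)<\infty$ and
$\delta(F-K_{S'/S})=0$. Then
$$\delta(D+xF)=0,\qquad\text{where}\quad x=\frac{2^{e+1}m}{e+1}.$$
\end{thm}

\begin{proof}
Choose a positive integer $a$ such that $aD$ is very ample on $S'_k$, and a
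rational number $\varepsilon$ with $0<\varepsilon<1/(4ma)$. The $\Q$-line
bundles
$$P=D+xF,\qquad P'=(1-\varepsilon)D+xF$$
are framed. Fix $t>\delta(P)$ and $t'>\delta(P')$. For sufficiently
divisible $n$, put $j=\varepsilon n$ and $l=2mj$. Both $nP-laD$ and
$nP'-laD$ are $n$ times a fixed non-negative combination of $D$ and $F$.
Since $D$ and $F$ are semi-ample on $S'_k$, it follows that $nP$ and $nP'$
generate $l$-jets on $S'_k$.

Consider the relative jet bundle $\mathcal G=J^l(nP)$, of rank
$R=\binom{2mj+e}{e}$. By Lemma \ref{basic} (1), the homomorphisms
$E^{\otimes i}\to\mathcal G$ with $i\le tn$ span its fiber at every closed
point $z\in S'_k$. Let $\sigma$ be the section defining $D$. Composing with
$\sigma^j:nP'\to nP$, we see in the same way that the homomorphisms with
$i\le t'n$ span a subspace which contains
$\sigma^j\cdot(\OO/\mathfrak m^{l+1})$. Here $(\OO,\mathfrak m)$ is the
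local ring at $z$ of the fiber of $h_k$. The order of $\sigma^j$ in this
regular local ring is at most $mj$. So the subspace has dimension at least
$R'=\binom{mj+e}{e}$.

We apply Lemma \ref{basic} (2) and \eqref{eq-jet}, and divide by $n$. Note
that $l/(n(e+1))=2^{-e}x\varepsilon$ and that $R'/R\to2^{-e}$. Letting
$n\to\infty$, and then $t\to\delta(P)$ and $t'\to\delta(P')$, we obtain
$$\delta(P+2^{-e}x\varepsilon K_{S'/S})
\le2^{-e}\delta(P')+(1-2^{-e})\delta(P).$$
Since $\delta(F-K_{S'/S})=0$, we may replace $K_{S'/S}$ by $F$ on the left.

The function $u(s)=\delta(D+sF)$ is finite and convex on $\Q_{>0}$, so it
has a finite right derivative $u'$ at $x$. We have shown that
$$u(x+2^{-e}x\varepsilon)\le
2^{-e}(1-\varepsilon)\,u\Bigl(\frac{x}{1-\varepsilon}\Bigr)
+(1-2^{-e})u(x).$$
As $\varepsilon\to0$, this reads
$$u(x)+2^{-e}\varepsilon xu'
\le u(x)+2^{-e}\varepsilon\bigl(xu'-u(x)\bigr)+o(\varepsilon).$$
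Hence $u(x)\le0$.
\end{proof}

\section{Semi-ample anti-canonical divisors}\label{sec4}

We prove Theorem \ref{thm1} in a form which allows a perturbation of $L$ by
tautological classes.

\begin{thm}\label{main}
Let $f:X\to Y$ be as in {\em\ref{setup}} and let $T_0$ be as in
{\em Lemma \ref{rr}}. Let $L$ be a $\Q$-line bundle on $Y$, and put
$N=f^*L-K$ and $T=T_0+\Q L$. Let $y\in Y$ be a point with
$X_y\cap\Bs(N)=\emptyset$. Then $y\notin\Bs(L+B)$ for every $B$ in a
neighborhood of $0$ in $T$.
\end{thm}

\begin{proof}
Choose line bundles $B_1,\dots,B_s$ which form a basis of $T$, and put
$\|\sum t_iB_i\|=\sum|t_i|$. We apply Section \ref{sec3} to a geometric
point $\Spec k\to Y$ over $y$ and to
$$E=E_0\oplus\bigoplus_{i=1}^s(B_i\oplus B_i^{-1}),\qquad
E_0=V^{\otimes r}\otimes(\det V)^{-1}.$$
By assumption, $\delta(N)=0$. For $B\in T$ we have $\delta(B)\le\|B\|$.
Therefore adding $B$ preserves framed bundles and changes a finite defect
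by at most $\|B\|$. This allows us to pass to limits in $T$.

The surjection $E_0\to rA-\det V$ shows that $A-\mu(V)$ is framed. By Lemma
\ref{rr} (1), so is $H$. In the same way, the surjections
$E_0^{\otimes2}\to r(\xi_i+2A)-2\det V$ show that
$\delta(\xi_i+2H)<\infty$. In view of \eqref{eq-emb}, they also show that
every $M\in\mathcal M$ is framed.

\begin{claim}\label{clA}
$\delta(L)=0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clA}]
For $c\in\Q$, the bundle $H+cL$ is framed. For sufficiently divisible $n$,
the restriction of $n(H+cL)$ to $X_k$ is $nA$, which generates $n$-jets.
Applying Lemma \ref{basic} (1) and (2) to $J^n(n(H+cL))$, we get
$$\delta\Bigl(H+cL+\frac1{d+1}K\Bigr)\le\delta(H+cL).$$
Adding $N/(d+1)$ replaces $K$ by $L$. Thus $\delta(H+cL)\le\delta(H)$ for
every positive integer $c$. Since $\mu_\infty(H)=0$, Lemma \ref{basic} (3)
gives $c\,\delta(L)\le\delta(H)<\infty$ for all such $c$.
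\end{proof}

\begin{claim}\label{clB}
Let $(S,M)$ be either $(X,H)$, or $(Z,M)$ with $M\in\mathcal M$. Let $F$ be
a $\Q$-line bundle on $S$ with $\delta(F)<\infty$ and
$\delta(F-K_{S/Y})=0$. Then $\delta(M-\mu_\infty(M)+cF)=0$ for some $c>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clB}]
For sufficiently divisible $n$, let $\mathcal E$ be the direct image of
$nM$ on $Y$ and let $R$ be its rank. Let $\PP=\PP(\mathcal E^\vee)$ be the
bundle of lines in $\mathcal E$ and put $\zeta=\OO_\PP(1)$. By Lemma
\ref{basic} (1), homomorphisms from tensor powers of $E$ span
$\mathcal E_k$. The same then holds for
$\bigwedge^{R-1}\mathcal E=\mathcal E^\vee\otimes\det\mathcal E$, so
$\zeta+\det\mathcal E$ is framed. As $\det\mathcal E\in T$ by Lemma
\ref{rr}, $\zeta$ is framed.

Let $D\subset S\times_Y\PP$ be the universal divisor. Its class $nM+\zeta$
is framed. The multiplicity of a divisor is at most its degree in a fixed
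projective embedding of $S_k$. So the members of $|nM|$ on $S_k$ have
multiplicity at most $nm_0$, where the integer $m_0$ is independent of $n$.
Theorem \ref{pos}, applied to $S\times_Y\PP\to\PP$, gives
$$\delta(nM+\zeta+ncF)=0$$
with $c>0$ independent of $n$. Now apply Lemma \ref{basic} (3) to the other
projection $S\times_Y\PP\to S$. For every $j$ we have
$\mu_j(\zeta/S)=\mu(\mathcal E^\vee)=-n\mu_n(M/Y)$. Hence
$\delta(M-\mu_n(M/Y)+cF)=0$, and we let $n\to\infty$.
\end{proof}

Next we bound $\Omega$ from below by using jets of unequal weights. The
estimate is modeled on Ando's inequalities for the normal bundle of an
exceptional curve \cite{ando}.

\begin{claim}\label{clC}
Let $\xi$ be the tautological quotient on $\PP(\Omega)$. Then
$\delta(\xi+4(d+1)H+c_1L)=0$ for some $c_1>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clC}]
Claim \ref{clB}, applied to $(X,H)$ and $F=L$, gives $c_0>0$ with
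\begin{equation}\label{eq-H}
\delta(H+c_0L)=0.
\end{equation}
Put $P=H+c_0L$ and $S=\PP(\Omega)$. Let $\mathfrak m$ be the ideal of the
graph of $S\to X$ in $X\times_YS$, so that
$\mathfrak m/\mathfrak m^2=\Omega$. Let $\mathfrak a$ be the kernel of
$\mathfrak m\to\Omega\to\xi$. In suitable relative local coordinates,
$\mathfrak a=(x_1,\dots,x_{d-1},x_d^2)$. The rank $d$ bundle
$\mathcal N=\mathfrak a/\mathfrak a\mathfrak m$ on $S$ fits into an exact
sequence
$$0\to\xi^{\otimes2}\to\mathcal N\to\ker(\Omega\to\xi)\to0,$$
so $\det\mathcal N=K+\xi$. Since $\mathfrak a$ is locally generated by a
regular sequence, $\mathfrak a^i/\mathfrak a^{i+1}
=\Sym^i(\mathfrak a/\mathfrak a^2)$ is locally free over
$\OO/\mathfrak a$. It therefore has a filtration with quotients
$\Sym^i\mathcal N$ and $\Sym^i\mathcal N\otimes\xi$.

For sufficiently divisible $l$, put
$$\mathcal G=\pr_{S*}\bigl(\pr_X^*(4lP)\otimes\OO/\mathfrak a^{l+1}\bigr).$$
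This is a vector bundle on $S$, and \eqref{eq-sym} gives
$$\mu(\mathcal G)=4lP+\frac{l}{d+1}(K+\xi)+\frac12\xi.$$
We have $\mathfrak m^{2l+2}\subseteq\mathfrak a^{l+1}$, and $4lA$ generates
$(2l+1)$-jets on $X_k$. So $H^0(X_k,4lP)$ generates $\mathcal G$ on $S_k$.
Given $t>0$, \eqref{eq-H} and Lemma \ref{basic} (1), (2) yield
$\delta(\mu(\mathcal G))\le4lt$ for sufficiently divisible $l$. We multiply
by $(d+1)/l$ and add $N$. With $c_1=4(d+1)c_0+1$, the result is
$$\delta\Bigl(\Bigl(1+\frac{d+1}{2l}\Bigr)\xi+4(d+1)H+c_1L\Bigr)
\le4(d+1)t.$$
The function $a\mapsto\delta(a\xi+4(d+1)H+c_1L)$ is finite for $0<a<2$,
because $\xi+2H$, $H$, and $L$ have finite defect. So it is continuous at
$a=1$. Let $l\to\infty$ and then $t\to0$.
\end{proof}

\begin{claim}\label{clD}
For every $B\in T$ we have $\delta(B+cL)=0$ for all large $c$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clD}]
By Claim \ref{clA}, it is enough to find one such $c$. The classes $B$ with
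this property form a convex cone which contains $\pm L$. By Lemma \ref{rr}
(3), it suffices to show that the cone contains $\pm\mu_\infty(M)$ for
every $M=\lambda_0H+\sum\lambda_i\xi_i\in\mathcal M$.

By Claim \ref{clC}, \eqref{eq-H}, and the definition of $\mathcal M$, we
have $\delta(M+cL)=0$ for some $c$. Then $\delta(\mu_\infty(M)+cL)=0$ by
Lemma \ref{basic} (3).

For the opposite sign, note that $K_{Z/Y}=(d+2)K-d\sum\xi_i$. Put
\begin{align*}
F&=K_{Z/Y}+(d+2)N+d\sum_{i=1}^{d+1}\bigl(\xi_i+4(d+1)H+c_1L\bigr)\\
&=4d(d+1)^2H+\bigl(d+2+d(d+1)c_1\bigr)L.
\end{align*}
The first line shows that $\delta(F-K_{Z/Y})=0$, and the second shows that
$\delta(F)<\infty$. So $\delta(M-\mu_\infty(M)+cF)=0$ for some $c>0$ by
Claim \ref{clB}. We apply Lemma \ref{basic} (3) to $\pi:Z\to X$. Since
$\mu_n(\sum\lambda_i\xi_i/X)=\frac1d(\sum_{i\ge1}\lambda_i)K$, we obtain
$$\delta\bigl(aH+a'K+a''L-\mu_\infty(M)\bigr)=0$$
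on $X$, with positive rational numbers $a$, $a'$, $a''$. Adding $a'N$, we
see that the framed bundle $aH+(a'+a'')L-\mu_\infty(M)$ has defect zero.
Lemma \ref{basic} (3) for $f$ now gives
$\delta((a'+a'')L-\mu_\infty(M))=0$.
\end{proof}

Let $\PP=\PP(V^\vee)$ be the bundle of lines in $V$. Put
$\zeta=\OO_\PP(1)$ and $\zeta_0=\zeta+\mu(V)$.

\begin{claim}\label{clE}
There is $c>0$ such that $\delta(\zeta_0+cL+B)=0$ for every $B\in T$ with
$\|B\|\le1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{clE}]
Since $V^\vee=\bigwedge^{r-1}V\otimes(\det V)^{-1}$, the bundle
$(V^\vee)^{\otimes r}\otimes\det V$ is a quotient of $E_0^{\otimes(r-1)}$.
So $\zeta_0$ is framed. The universal divisor on $X\times_Y\PP$ has the
framed class
$$A+\zeta=H+\zeta_0+(w-\mu(V)).$$
We apply Theorem \ref{pos} with $F=L$, and then Lemma \ref{basic} (3), both
to $X\times_Y\PP\to\PP$. This gives $\delta(\zeta_0+w-\mu(V)+xL)=0$ for
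some $x>0$. It remains to apply Claim \ref{clD} to $\mu(V)-w$ and to the
classes $\pm B_i$, and to use convexity.
\end{proof}

We can now remove the error terms. Consider the convex cone
$$\Sigma=\{B\in T\mid y\notin\Bs(B)\}.$$
Fix $B$ with $\|B\|\le1$ and fix $0<\varepsilon\le r^{-2}$. We apply Claim
\ref{clE} and decompose the tensor powers of $E$ into direct summands. We
obtain a positive multiple $n$ of $r$, a line bundle $G$ on $Y$ of class
$n(cL+B)$, and finitely many homomorphisms
$$u_j:E_0^{\otimes i_j}\otimes G_j\longrightarrow
\OO_\PP(n)\otimes(\det V)^{\otimes n/r}\otimes G$$
without common zero on $\PP_k$. Here $i_j\le\varepsilon n$, and $G_j$ is a
line bundle on $Y$ with class in $T$ and $\|G_j\|\le\varepsilon n$. We
regard $u_j$ as a section on $Y$ of $W_j(V)\otimes G\otimes G_j^{-1}$, where
$$W_j(V)=\mathcal Hom\bigl(E_0^{\otimes i_j},\,
\Sym^n(V^\vee)\otimes(\det V)^{\otimes n/r}\bigr).$$
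The center of $\mathrm{GL}_r$ acts trivially on $W_j$.

Let us check that $(u_j)$ is semistable at $\Spec k$. There $u_j$ is a
function $u_j(\theta,v)$, linear in $\theta\in V_k^{\otimes ri_j}$ and
homogeneous of degree $n$ in $v\in V_k$. Let $\rho$ be a one-parameter
subgroup of $\mathrm{SL}(V_k)$, acting on a basis $v_1,\dots,v_r$ with
weights $a_1\le\dots\le a_r$. Then $a_r\ge0$ and $a_1\ge-ra_r$. The $u_j$
do not all vanish at the point $[v_r]\in\PP_k$. So $u_j(\theta,v_r)\ne0$
for some $j$ and some tensor product $\theta$ of basis vectors. The weight
$a$ of $\theta$ satisfies $a\ge-r^2i_ja_r\ge-na_r$. Therefore
$$(\rho(t)u_j)(\theta,v_r)=t^{-a-na_r}u_j(\theta,v_r)$$
does not tend to zero as $t\to0$, as required.

By Lemma \ref{inv}, $\sum n_j(G-G_j)\in\Sigma$ for some $n_j\ge0$ which are
not all zero. Dividing by $n\sum n_j$, we find an element of $\Sigma$ within
distance $\varepsilon$ of $cL+B$. Thus the closure of $\Sigma$ contains the
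unit ball centered at $cL$. Since $\Sigma$ is convex and $T$ is
finite-dimensional, $\Sigma$ contains the interior of that ball. Dividing
by $c$ completes the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume that $Y$ is connected. Let $y\notin f(\Bs(f^*L-K_{X/Y}))$.
In the Stein factorization $X\to Y'\to Y$, the second map is finite and
\'etale because $f$ is smooth (cf.~\cite[Lemma 2.4]{fg}). So $X\to Y'$ is
smooth and $K_{X/Y'}=K_{X/Y}$. Choose $y'\in Y'$ over $y$. Over the
connected component of $y'$, the morphism $X\to Y'$ is either an
isomorphism or as in \ref{setup}. By Theorem \ref{main}, some line bundle
$nL$ has a section $\sigma$ on $Y'$ with $\sigma(y')\ne0$. The coefficients
of the characteristic polynomial of $\sigma$ over $Y$, other than the
leading one, are sections of positive multiples of $L$. They do not all
vanish at $y$, because $\sigma$ is not nilpotent on $Y'_y$.
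\end{proof}

Corollary \ref{cor1} is the case $L=\lambda$. The perturbation in Theorem
\ref{main} gives the following additional information.

\begin{thm}\label{iitaka}
Let $f:X\to Y$ be a smooth surjective morphism with connected fibers
between smooth projective varieties over an algebraically closed field.
Assume that $-K_X$ is semi-ample. Let $\varphi$ and $\psi$ be the
contractions defined by $-K_X$ and $-K_Y$. Then, for closed points $y$, the
subvariety $\varphi(X_y)$ depends only on $\psi(y)$, and
$$\kappa(X,-K_X)\le\kappa(X_y,-K_{X_y})+\kappa(Y,-K_Y).$$
\end{thm}

\begin{proof}
Put $L=-K_Y$ and $N=-K_X$. The contraction $\psi$ exists by Theorem
\ref{thm1}, and we may assume that $d\ge1$. The number
$\nu=\dim\varphi(X_y)=\kappa(X_y,-K_{X_y})$ is the numerical dimension of
$N|_{X_y}$. So it does not depend on $y$.

Let $C$ be the normalization of a curve contracted by $\psi$. We apply
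Theorem \ref{main} at a point of this curve. It gives
$B\cdot C=(L+B)\cdot C\ge0$ for all small $B\in T$, so every element of $T$
has degree zero on $C$. Lemma \ref{rr}, applied to $X_C\to C$, shows that
$K^i\cdot H^{d+1-i}=0$ on $X_C$ for all $i$. On $X_C$ we have $N\equiv-K$,
and $H+tX_c$ is ample for $c\in C$ and large $t$. Since $N^{\nu+1}$ is
numerically trivial on $X_c$, we get
$$N^{\nu+1}\cdot(H+tX_c)^{d-\nu}=0.$$
Hence the irreducible variety $\varphi(X_C)$ has dimension at most $\nu$,
and so it equals $\varphi(X_c)$ for every $c\in C$. The fibers of $\psi$
are connected, which proves the first assertion.

It follows that the image of $(\psi\circ f,\varphi)$ has fibers of
dimension $\nu$ over $\psi(Y)$. This image maps onto $\varphi(X)$.
Therefore $\dim\varphi(X)\le\nu+\dim\psi(Y)$.
\end{proof}

Theorem \ref{thm2} follows from Theorems \ref{thm1} and \ref{iitaka} by the
Stein factorization, since a finite \'etale cover does not change
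$\kappa(Y,-K_Y)$.

\section{Comments and Questions}\label{sec5}

\begin{say}
Let $f:X\to Y$ be a smooth surjective morphism of smooth projective
varieties over an algebraically closed field. Section 5 of \cite{fg} asks
which of five properties pass from $-K_X$ to $-K_Y$. Ampleness and nefness
do, by the work of Koll\'ar, Miyaoka, and Mori \cite{kmm} and its method.
Being nef and big does, by \cite{fg} and \cite{ejiri}. Bigness alone does
not, by an example in \cite{fg}. Theorem \ref{thm2} settles the remaining
property, semi-ampleness.

Jets also give a short proof for nefness in all characteristics. Assume
that $-K_X$ is nef. Put $L=-K_Y$ and $d=\dim X-\dim Y\geq 1$, and let $A$ be
very ample on $X$. If $A+cL$ is ample, then $J^n(n(A+cL))$ is globally
generated for sufficiently divisible $n$. By \eqref{eq-jet},
$A+cL+\frac1{d+1}K_{X/Y}$ is nef, and hence so is $A+(c+\frac1{d+1})L$. It
follows that $A+cL$ is ample for every $c\ge0$. Thus $L$ is nef.
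\end{say}

\begin{rem}
In Theorem \ref{thm1}, smoothness cannot be weakened to flatness. This is
shown by Sato's example \cite[Example 4.6]{fg}. The analogue for proper
submersions of complex manifolds also fails: the twistor family
$f:X\to\PP^1$ of a K3 surface has $K_{X/\PP^1}=f^*\OO(-2)$.
\end{rem}

One would like a statement which combines the bases allowed in Theorem
\ref{thm1} with the singular fibers allowed in Theorem \ref{thm3}.

\begin{ques}
Let $f:X\to Y$ be a projective surjective morphism of regular integral
schemes, flat and of finite type over $\Z$, and let $L$ be a line bundle on
$Y$. Assume that $f$ is smooth along $X_y$ and that
$X_y\cap\Bs(f^*L-K_{X/Y})=\emptyset$. Is $y\notin\Bs(L)$?
\end{ques}

We do not know the answer. Theorem \ref{thm1} gives a section over the open
set where $f$ is smooth. However, our use of Lemma \ref{rr} does not
control its poles along the discriminant.

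\section{Appendix}\label{sec-app}

Here we prove Theorem \ref{thm3}. As in the positivity theorems of
Patakfalvi \cite{patakfalvi} and Ejiri \cite{ejiri}, we use the trace of
the relative Frobenius morphism. We regard it as a tensor and apply Lemma
\ref{inv} to it. We keep the notation of Theorem \ref{thm3} and put
$N=-K_X$.

\begin{lem}\label{frob}
Let $m>0$ be such that $|mN|$ is free over $U$. Let $y\in U$ be a closed
point and let $\tau\in H^0(X,mN)$ satisfy $\tau|_{X_y}\ne0$. Then some
positive multiple of $-K_Y$ has a section which is nonzero at $y$ and
vanishes at every $y'\in U$ with $\tau|_{X_{y'}}=0$.
\end{lem}

\begin{proof}
Let $q$ be a power of $p$ which is greater than $m$ and than all
multiplicities of $\tau|_{X_y}$. Let $\Fr:Y\to Y$ be the $q$-th power
Frobenius. Put $X'=X\times_{Y,\Fr}Y$, with projections $\pr:X'\to X$ and
$f':X'\to Y$, and let $\Phi:X\to X'$ be the relative Frobenius. Since $\Fr$
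is finite and flat with dualizing sheaf $(1-q)K_Y$, the scheme $X'$ is
Gorenstein and $K_{X'}=\pr^*K_X+(1-q)f'^*K_Y$. For a line bundle $M$ on
$X$, we twist the trace $\Phi_*\omega_X\to\omega_{X'}$ by $\pr^*(M+N)$ and
precompose it with $\tau$. This gives
\begin{equation}\label{eq-trace}
\Phi_*\OO_X\bigl(qM+(q-1-m)N\bigr)\longrightarrow
\pr^*M\otimes f'^*\OO_Y((1-q)K_Y).
\end{equation}
Over $y$, the trace restricts to the Frobenius trace of the smooth variety
$X_y$. Locally on $X_y$, the expansion of $\tau$ contains a monomial whose
exponents are all less than $q$. Hence \eqref{eq-trace} is surjective along
the fiber over $y$.

Let $\sigma_1,\dots,\sigma_l$ be a basis of $H^0(X,mN)$, and let $A$ be a
high multiple of an ample line bundle on $X$. For $0\le j<m$, put
$V_j=f_*\OO_X(A+jN)$ and write
$$qj+q-1-m=mb_j+j',\qquad b_j\ge0,\quad 0\le j'<m.$$
We multiply sections together and by $\sigma_i^{b_j}$, and then apply the
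direct image of \eqref{eq-trace} for $M=A+jN$. By flat base change, we
obtain homomorphisms
$$u_{ij}:V_0^{\otimes(q-1)}\otimes V_{j'}\longrightarrow
\Fr^*V_j\otimes\OO_Y((1-q)K_Y)$$
on the whole of $Y$. We take $A$ so large that the direct images involved
are locally free and commute with base change over $U$. Then the $u_{ij}$
vanish at every $y'\in U$ with $\tau|_{X_{y'}}=0$. The $\sigma_i$ have no
common zero on $X_y$, and $q$ was fixed before $A$. So, by Serre vanishing,
we may also assume that $u_{1j},\dots,u_{lj}$ are jointly surjective at $y$
for each $j$.

The sheaf $V=\bigoplus V_j$ is torsion-free. So it is locally free on an
open set $Y_0\supseteq U$ whose complement has codimension at least two.
Extending by zero on the other summands, we regard the $u_{ij}$ as sections
on $Y_0$ of
$$\mathcal Hom(V^{\otimes q},\Fr^*V)\otimes\OO_Y((1-q)K_Y).$$
The first factor is associated to a representation over $\mathbb F_p$ on
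which the center acts trivially.

Let $\rho$ be a one-parameter subgroup acting on a basis $v_1,\dots,v_r$ of
the fiber of $V$ at $y$, with weights $a_1\le\dots\le a_r$. By joint
surjectivity, some $u_{ij}$ sends a tensor product of basis vectors, of
weight $a\ge qa_1$, to a vector in which $\Fr^*v_1$ has nonzero
coefficient. The action of $\rho(t)$ multiplies this coefficient by
$t^{qa_1-a}$, which does not tend to zero. So $(u_{ij})$ is semistable at
$y$. Lemma \ref{inv} gives the desired section on $Y_0$, and it extends to
$Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $U\ne\emptyset$. Lemma \ref{frob} shows that
$\Bs(-K_Y)\cap U=\emptyset$. Choose $m$ such that $|mN|$ defines a morphism
$\varphi$ on $f^{-1}(U)$ whose image has dimension $\kappa(X,N)$. For
sufficiently divisible $n$, the system $|-nK_Y|$ defines a morphism
$\psi_n$ on $U$. The closed subsets $\{\psi_n(y)=\psi_n(y')\}$ of
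$U\times U$ decrease when $n$ is replaced by a multiple. Choose $n$ for
which this subset is minimal, and put $\psi=\psi_n$.

Let $y,y'\in U$ be closed points with
$\varphi(X_y)\not\subseteq\varphi(X_{y'})$. Some homogeneous form vanishes
on $\varphi(X_{y'})$ but not on $\varphi(X_y)$. We apply Lemma \ref{frob}
to its pull-back $\tau$. The resulting section vanishes at $y'$ but not at
$y$, so $\psi(y)\ne\psi(y')$ by minimality. Thus $\varphi(X_y)$ depends
only on $\psi(y)$. Its dimension is $\kappa(X_y,-K_{X_y})$, which is
constant on $U$. The dimension count at the end of the proof of Theorem
\ref{iitaka} now gives the inequality.
\end{proof}

\end{document}
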